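\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}

\title{Determinantal presentations of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Secant varieties, matrices of linear forms, flattenings, integral closure.}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
We show that a matrix of linear forms whose minors generate the ideal of a
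secant variety of a sufficiently ample embedding must have rank one on the
embedded variety. We deduce that, in dimension at least five, no such matrix
exists for the ninth or any higher secant variety. Moreover, in these cases
the secant ideal is not integral over the ideal generated by the minors and
Pfaffians of all flattenings.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety, embedded by the complete linear
series of a very ample line bundle $L$. The $r$th secant variety of $X$ is
the closure of the union of the linear spaces spanned by $r$ points of $X$.
Its equations are of interest in projective geometry, and also in complexity
theory, where they give lower bounds for border rank. We write $\I_r$ for
its homogeneous ideal.

If $M$ is a matrix of linear forms, let $I_t(M)$ be the ideal generated by
its $t\times t$ minors. A \textbf{determinantal presentation} of $\I_r$ is
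an equality $\I_r=I_t(M)$. The natural candidates for $M$ are the
\textbf{catalecticants}, the matrices $(a_ib_j)$ in which the $a_i$ and the
$b_j$ are sections of two line bundles with product $L$. A catalecticant has
rank at most one on $X$, so its minors of size $r+1$ belong to $\I_r$.

Eisenbud, Koh and Stillman~\cite{EKS} conjectured that the secant ideals of
a curve of large degree have determinantal presentations. Sidman and
Smith~\cite{SS} proved the corresponding statement for $r=1$ in every
dimension. They conjectured that for each $r$, and all sufficiently ample
$L$, we have $\I_r=I_{r+1}(M)$ for some $1$-generic matrix of linear forms
$M$. Here \textbf{$1$-generic} means that no invertible scalar row and
column operations produce a zero entry. Ravi~\cite{Ravi} proved the
set-theoretic statement for smooth curves. Agostini and Park~\cite{AP}
proved the conjecture for smooth curves and surfaces, and for $r=2$ on all
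smooth varieties.

The known obstructions come from finite schemes. Buczy\'nski, Ginensky and
Landsberg~\cite{BGL} found such obstructions on singular varieties.
Buczy\'nska and Buczy\'nski~\cite{BB} showed that, for Veronese varieties of
large degree, the catalecticant minors cut out the cactus variety. This is
larger than the secant variety when $\dim X\ge6$ and $r\ge14$, when
$\dim X=5$ and $r\ge42$, and when $\dim X=4$ and $r\ge140$. There is no
obstruction of this kind if $X$ is smooth and $r\le13$. In that range the
catalecticant minors of a sufficiently ample embedding define the secant
variety as a set~\cite{BB,BBF,CJN}.

These results concern catalecticants, whereas a determinantal presentation
could, in principle, use any matrix. Our first theorem shows that nothing is
gained from this freedom. It does not assume that $M$ is $1$-generic.

\begin{theorem}\label{Rigidity}
Suppose that $\dim X\ge1$, that $r\ge1$ and that $L$ is sufficiently ample.
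If $M$ is a matrix of linear forms with $I_t(M)=\I_r$, then $t=r+1$ and $M$
has rank at most one at every point of $X$. If $X$ is smooth then $M$ is a
catalecticant.
\end{theorem}

Our main result says that, in a large range, no presentation exists.

\begin{theorem}\label{Main}
Suppose that $\dim X\ge5$, that $r\ge9$ and that $L$ is sufficiently ample.
Then $\I_r$ is not generated by the minors of any fixed size of any matrix
of linear forms.
\end{theorem}

Thus the conjecture of Sidman and Smith fails on every variety of dimension
at least five. It fails even for $9\le r\le13$ and smooth $X$, where its
set-theoretic form is true.

A more general source of equations is provided by flattenings, which include
the Young flattenings and the vector bundle constructions of Landsberg and
Ottaviani~\cite{LO}. Let $M$ be any non-zero matrix of linear forms and let
$e$ be its largest rank on $X$. The minors of $M$ of size $er+1$ belong to
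$\I_r$. If $M$ is skew-symmetric then so do the Pfaffians of its principal
submatrices of size $er+2$. Let $\F_r\subseteq\I_r$ be the ideal generated
by all of these minors and Pfaffians, for all $M$. Fix a very ample line
bundle $H$ on $X$, and set
\[
 k_9=3,\qquad k_r=2r-10\quad\text{for }r\ge10 .
\]

\begin{theorem}\label{Flattenings}
Suppose that $\dim X\ge5$, that $r\ge9$ and that $L\otimes H^{-k_r}$ has a
non-zero section. Then $\I_r$ contains a form $G$ of degree $r+1$ which is
not integral over $\F_r$. If $r\ge10$ then $G$ is not integral over $\F_r$
in the local ring at any point of the cone over the $(r-9)$th secant
variety.
\end{theorem}

The idea behind Theorem~\ref{Flattenings} is to let ten points of $X$
collide inside a five-dimensional submanifold. A minor or Pfaffian of degree
$r+1$ is locally a sum of products of two alternating functions of these
points, so it vanishes to order at least $26$. On the other hand, Gale
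duality turns the condition that ten points of $\PP^3$ lie on a quadric into
an equation which vanishes only to order $25$.

The paper is organized as follows. Section~2 fixes notation and proves
Theorem~\ref{Rigidity}. It then proves Theorems~\ref{Main}
and~\ref{Flattenings}, assuming two results about ten points,
Propositions~\ref{Invariant} and~\ref{Order}. These two results are proved
in Section~3.

\section{Secant ideals and matrices of linear forms}

Throughout, varieties are reduced, irreducible and defined over $\C$, and
$\dim X\ge1$.

\subsection{Secant ideals}

Put $V=H^0(X,L)$ and regard $S=\Sym V$ as the ring of polynomial functions
on $V^*$. Let $\widehat X\subseteq V^*$ be the affine cone over $X$. It
spans $V^*$. For $r\ge0$ let
\[
 \Sigma_r=\overline{\{x_1+\dots+x_r\mid x_1,\dots,x_r\in\widehat X\}} ,
\]
so that $\Sigma_0=\{0\}$. The cone $\Sigma_r$ is irreducible and
$\I_r\subseteq S$ is its ideal.

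If $G\in S$ is a form of degree $n$, let $G[x_1,\dots,x_n]$ be the symmetric
multilinear form with $G[x,\dots,x]=G(x)$. Since
$H^0(X^n,L^{\boxtimes n})=V^{\otimes n}$, this identifies the forms of
degree $n$ with the symmetric sections of $L^{\boxtimes n}$. The next lemma
is standard; compare~\cite{LM}.

\begin{lemma}\label{Polarization}
Suppose that $r\ge1$.
\begin{enumerate}
\item[(a)] The ideal $\I_r$ contains no non-zero form of degree at most $r$.
\item[(b)] A symmetric section of $L^{\boxtimes(r+1)}$ which vanishes
whenever two of its arguments coincide defines an element of $\I_r$.
\item[(c)] If $G\in\I_r$ has degree $r+1$ and
$x_1,\dots,x_{r+1}\in\widehat X$, then
\[
 G(x_1+\dots+x_{r+1})=(r+1)!\,G[x_1,\dots,x_{r+1}].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\in\I_r$ have degree $n$, and take $x_1,\dots,x_n\in\widehat X$. The
coefficient of $t_1\cdots t_n$ in $G(t_1x_1+\dots+t_nx_n)$ is
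$n!\,G[x_1,\dots,x_n]$. If $n\le r$ then this polynomial in the $t_i$ is
zero, and (a) follows because $\widehat X$ spans $V^*$. If $n=r+1$ then the
polynomial vanishes whenever some $t_i=0$. It is therefore a multiple of
$t_1\cdots t_n$, which gives (c). For (b), every term in the multilinear
expansion of $G(x_1+\dots+x_r)$ has a repeated argument.
\end{proof}

\subsection{Sufficiently ample line bundles}

A statement holds for \textbf{sufficiently ample} $L$ if there is an integer
$k$ such that it holds whenever $L\otimes H^{-k}$ is nef. The integer $k$
may depend on $X$, $H$ and $r$. Set $N=\dim V$.

\begin{lemma}\label{Ample}
Fix $r\ge1$ and $j\ge0$. If $L$ is sufficiently ample then
$L\otimes H^{-j}$ is globally generated and
\[
 \dim(\I_r)_{r+1}>4^r(rN+1)^r .
\]
\end{lemma}

\begin{proof}
By Fujita's vanishing theorem~\cite[Theorem~1.4.35]{Laz}, there is an
integer $m_0$ such that $H^i(X,H^m\otimes P)=0$ for all $i>0$, all
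$m\ge m_0$ and all nef line bundles $P$. Hence $H^m\otimes P$ is
$0$-regular with respect to $H$ when $m\ge m_1=m_0+\dim X$. By Mumford's
theorem~\cite[Theorem~1.8.5]{Laz}, a $0$-regular sheaf $E$ is globally
generated and the maps $H^0(E)\otimes H^0(H^a)\to H^0(E\otimes H^a)$ are
surjective for $a\ge0$.

Suppose that $L\otimes H^{-k}$ is nef, where $k\ge m_1+r+j$. Then
$L\otimes H^{-j}$ is globally generated. Put $h=h^0(H^r)$ and
$N'=h^0(L\otimes H^{-r})$. Surjectivity gives $N'\ge N/h$. Also
$L\otimes H^{m_1-k}$ has a non-zero section, so
$N\ge h^0(H^{k-m_1})>k-m_1$.

Choose linearly independent sections $z_0,z_1$ of $H$, and define
\begin{equation}\label{omega}
 \omega(x,x')=z_0(x)z_1(x')-z_1(x)z_0(x').
\end{equation}
Then $\prod_{a<b}\omega(x_a,x_b)$ is a non-zero alternating section of
$(H^r)^{\boxtimes(r+1)}$. Its product with an alternating section of
$(L\otimes H^{-r})^{\boxtimes(r+1)}$ belongs to $\I_r$ by
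Lemma~\ref{Polarization}(b). Multiplication by a non-zero section is
injective, since $X^{r+1}$ is integral. Therefore
\[
 \dim(\I_r)_{r+1}\ge\binom{N'}{r+1}\ge\binom{\lceil N/h\rceil}{r+1}.
\]
The right hand side grows like $N^{r+1}$, so it exceeds $4^r(rN+1)^r$ once
$k$, and hence $N$, is large enough.
\end{proof}

\subsection{Determinantal presentations}

We first show that a matrix which has small rank on $\Sigma_r$ either has
rank one on $X$ or contains a large block of zeros. The argument with
bordered minors goes back to Flanders~\cite{Flanders}.

\begin{lemma}\label{ZeroBlock}
Suppose that $M$ is a matrix of linear forms which has rank at most $r$ on
$\Sigma_r$, and rank at least two at some point of $\widehat X$. Then
invertible scalar row and column operations bring $M$ to the form
\[
 \begin{pmatrix}A&B\\ C&0\end{pmatrix},
\]
where $A$ is square of size $\rho\le r$. Moreover, if $b$ and $c$ are the
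ranks of $B$ and $C$ over the field of fractions of $S$, then $b+c\le r$.
\end{lemma}

\begin{proof}
Let $\rho_j$ be the largest rank of $M$ on $\Sigma_j$. Then
$2\le\rho_1\le\dots\le\rho_r\le r$, so $\rho_j=\rho_{j+1}$ for some $j$ with
$1\le j<r$. Call this common value $\rho$, and choose $\varphi\in\Sigma_j$
at which $M$ has rank $\rho$. After row and column operations we may write
\[
 M=\begin{pmatrix}A&B\\ C&D\end{pmatrix},
 \qquad
 M(\varphi)=\begin{pmatrix}1_\rho&0\\ 0&0\end{pmatrix}.
\]
If $x\in\widehat X$ then $\varphi+\tau x\in\Sigma_{j+1}$ for all
$\tau\in\C$, so the minors of $M(\varphi+\tau x)$ of size $\rho+1$ vanish.
The minor obtained by bordering $A$ with the row and column of an entry $d$
of $D$ equals $\tau d(x)+O(\tau^2)$. Hence $d$ vanishes on $\widehat X$.
As $d$ is linear, $d=0$. Thus $D=0$.

Now $b,c\le\rho\le r$. By Lemma~\ref{Polarization}(a), a non-zero minor of
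$B$ of size $b$ does not vanish identically on $\Sigma_r$, and the same is
true of a non-zero minor of $C$ of size $c$. Since $\Sigma_r$ is
irreducible, it contains a point at which $B$ has rank $b$ and $C$ has rank
$c$. Because of the zero block, $M$ has rank at least $b+c$ at this point.
So $b+c\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rigidity}]
By Lemmas~\ref{Polarization}(a) and~\ref{Ample}, the least degree of a
non-zero form in $\I_r$ is $r+1$. Hence $t=r+1$, and $M$ has rank at most
$r$ on $\Sigma_r$.

Suppose that $M$ has rank at least two at some point of $\widehat X$. Row
and column operations do not change $I_{r+1}(M)$, so we may assume that $M$
has the form given in Lemma~\ref{ZeroBlock}. The columns of $B$ lie in the
vector space $V^{\oplus\rho}$, which has dimension at most $rN$. After
further column operations, and after deleting zero columns, we may assume
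that $B$ has at most $rN$ columns. Similarly, we may assume that $C$ has at
most $rN$ rows.

Any $b+1$ of the columns of $M$ which pass through $B$ are linearly
dependent over the field of fractions of $S$. So a non-zero minor of $M$
uses at most $b$ of these columns. Likewise it uses at most $c$ of the rows
which pass through $C$. The number of non-zero minors of $M$ is therefore at
most
\[
 2^\rho(rN+1)^b\cdot2^\rho(rN+1)^c\le4^r(rN+1)^r .
\]
By Lemma~\ref{Ample} there are too few of them to span $(\I_r)_{r+1}$. This
contradiction shows that $M$ has rank at most one on $\widehat X$.

Finally, suppose that $X$ is smooth and that $M$ has $p$ rows and $q$
columns. Then $M$ defines a map $\OO_X^{\oplus q}\to L^{\oplus p}$ of
generic rank one. The double dual $E$ of its image is a line bundle, and the
map factors as $\OO_X^{\oplus q}\to E\to L^{\oplus p}$. Thus $M=(a_ib_j)$
with $a_i\in H^0(L\otimes E^{-1})$ and $b_j\in H^0(E)$.
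\end{proof}

\subsection{An equation of minimal degree}\label{Construction}

The form $G$ of Theorem~\ref{Flattenings} is built from the following
polynomial, which is constructed in Section~\ref{Gale}.

\begin{proposition}\label{Invariant}
There is a symmetric polynomial $F(v_1,\dots,v_{10})$ in ten vectors
$v_i\in\C^6$ with the following properties.
\begin{enumerate}
\item[(a)] It is homogeneous of degree $3$ in each $v_i$.
\item[(b)] It vanishes whenever two of the $v_i$ are equal.
\item[(c)] The polynomial
$f(y_1,\dots,y_{10})=F\bigl((1,y_1),\dots,(1,y_{10})\bigr)$ on
$(\C^5)^{10}$ is non-zero and homogeneous of degree $25$.
\end{enumerate}
\end{proposition}

Assume now that the hypotheses of Theorem~\ref{Flattenings} hold. Put
\[
 s=r-9,\qquad n=r+1=10+s,\qquad k=k_r ,
\]
and fix a non-zero section $w$ of $L\otimes H^{-k}$. Choose a smooth point
$p_0\in X$ with $w(p_0)\ne0$. Since $H$ is very ample and $\dim X\ge5$,
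there are sections $z_0,\dots,z_5$ of $H$ such that $z_0(p_0)\ne0$ and the
functions $z_1/z_0,\dots,z_5/z_0$ vanish at $p_0$ and have linearly
independent differentials there.

Let $U\subseteq X$ be the open set on which $z_0w\ne0$. Choose a
five-dimensional locally closed complex submanifold $Y\subseteq U$ through
$p_0$ which these five functions map isomorphically onto a ball centred at
$0\in\C^5$. We identify $Y$ with this ball. The section $z_0^kw$ trivializes
$L$ over $U$, so evaluation at $p\in U$ defines a vector
$\hat p\in\widehat X$. Write $u=z_1/z_0$.

Put $z=(z_0,\dots,z_5)$ and define $\omega$ by~\eqref{omega}. Set
\begin{align*}
 P(x_1,\dots,x_n)={}&F\bigl(z(x_1),\dots,z(x_{10})\bigr)
   \prod_{i\le10<j}\omega(x_i,x_j)\prod_{10<i<j}\omega(x_i,x_j)^2\\
  &\qquad\times\prod_{i=1}^{10}z_0(x_i)^{k-3-s}\prod_{i=1}^nw(x_i).
\end{align*}
The exponent $k-3-s$ is $0$ if $s=0$, and it is $s+5$ otherwise. If $i\le10$
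then $P$ has degree $k$ in $z(x_i)$. If $j>10$ then it has degree
$10+2(s-1)=k$ in $z(x_j)$. So $P$ is a section of $L^{\boxtimes n}$, and it
vanishes whenever two of its arguments coincide. By
Lemma~\ref{Polarization}(b), the formula
\begin{equation}\label{DefG}
 G[x_1,\dots,x_n]=\sum_{\pi\in\mathfrak S_n}P(x_{\pi(1)},\dots,x_{\pi(n)})
\end{equation}
defines a form $G\in\I_r$ of degree $r+1$.

Choose $p_1,\dots,p_s\in U$ so that $u(p_1),\dots,u(p_s)$ are distinct and
non-zero. Choose non-zero scalars $c_1,\dots,c_s$, and set
\begin{equation}\label{BasePoint}
 \varphi_0=c_1\hat p_1+\dots+c_s\hat p_s .
\end{equation}
The points of this form are dense in $\Sigma_s$. When $s=0$ we have
$\varphi_0=0$. Let $\m$ be the maximal ideal in the ring of germs of
holomorphic functions of $(y_1,\dots,y_{10})\in Y^{10}$ at the origin.

\begin{lemma}\label{LeadingTerm}
There is a non-zero scalar $\gamma$ such that
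\[
 G(\varphi_0+\varepsilon\hat y_1+\dots+\varepsilon\hat y_{10})
   =\varepsilon^{10}\bigl(\gamma f(y_1,\dots,y_{10})+g\bigr)
\]
for some $g\in\m^{26}$ and all $\varepsilon\in\C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Polarization}(c), the left hand side is
\[
 n!\,c_1\cdots c_s\,\varepsilon^{10}\,
 G[\hat y_1,\dots,\hat y_{10},\hat p_1,\dots,\hat p_s].
\]
We expand this using~\eqref{DefG}. In our trivialization $z_0$ and $w$
become $1$, the factor $F$ becomes $f$, and $\omega(x,x')=u(x')-u(x)$.

Consider a summand in which exactly $a$ of the points $y_1,\dots,y_{10}$
occupy positions after the tenth. The factors $\omega$ involving two of
these ten points lie in $\m$. Counted with multiplicity, there are
\[
 a(10-a)+a(a-1)=9a
\]
of them. Exactly $a$ of the arguments of $f$ come from the fixed points
$p_i$. Since $f$ is homogeneous of degree $25$ and has degree at most $3$ in
each argument, this factor vanishes to order at least $25-3a$. The summand
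therefore lies in $\m^{25+6a}$, and so it lies in $\m^{26}$ if $a\ge1$.

There are $10!\,s!$ summands with $a=0$. Because $f$ is symmetric, each of
them is congruent modulo $\m^{26}$ to
\[
 f(y_1,\dots,y_{10})\prod_{i=1}^su(p_i)^{10}
   \prod_{i<j}\bigl(u(p_i)-u(p_j)\bigr)^2 .
\]
The two products are non-zero by the choice of the $p_i$.
\end{proof}

\subsection{Proofs of the main results}

The next proposition, which is proved in Section~\ref{Alternating}, says
that the generators of $\F_r$ vanish faster than $G$.

\begin{proposition}\label{Order}
Let $D$ be one of the minors or Pfaffians in the definition of $\F_r$. Then
$D(\varphi_0+\varepsilon\hat y_1+\dots+\varepsilon\hat y_{10})$ is either
divisible by $\varepsilon^{19}$, or equal to $\varepsilon^{10}d$ for some
$d\in\m^{26}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Flattenings}]
Fix $y_1,\dots,y_{10}\in\C^5$ with $f(y_1,\dots,y_{10})\ne0$. For small
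$\tau\in\C$ put
\[
 \varphi(\tau)=\varphi_0+\tau^3\sum_{j=1}^{10}\widehat{\tau y_j}.
\]
This is a holomorphic arc in $V^*$ with $\varphi(0)=\varphi_0$. Let $R$ be
the local ring of $V^*$ at $\varphi_0$. For $h\in R$ let $\nu(h)$ be the
order of $h(\varphi(\tau))$ at $\tau=0$. Then $\nu(G)=55$ by
Lemma~\ref{LeadingTerm}, whereas $\nu(h)\ge56$ for all $h\in\F_rR$ by
Proposition~\ref{Order}.

Suppose that $G^m+h_1G^{m-1}+\dots+h_m=0$, with $h_i\in(\F_rR)^i$. The first
term has order $55m$, and each of the others has larger order. This is
impossible. So $G$ is not integral over $\F_rR$, and in particular it is not
integral over $\F_r$.

An equation of integral dependence at one point remains valid on a Zariski
neighbourhood of that point. The points~\eqref{BasePoint} are dense in
$\Sigma_{r-9}$, so no such equation holds at any point of $\Sigma_{r-9}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
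Suppose that $\I_r=I_t(M)$. By Theorem~\ref{Rigidity}, $t=r+1$ and $M$ has
rank at most one on $X$. Hence $\I_r\subseteq\F_r$. By Lemma~\ref{Ample}
the bundle $L\otimes H^{-k_r}$ has a non-zero section, so this contradicts
Theorem~\ref{Flattenings}.
\end{proof}

For $1$-generic matrices the hypothesis on $L$ can be made explicit.

\begin{corollary}\label{Effective}
Suppose that $\dim X\ge5$, that $r\ge9$ and that $L\otimes H^{-k_r}$ has a
non-zero section. Then $\I_r\ne I_t(M)$ for every $t$ and every $1$-generic
matrix of linear forms $M$.
\end{corollary}

\begin{proof}
Suppose that $\I_r=I_t(M)$. Since $0\ne G\in\I_r$,
Lemma~\ref{Polarization}(a) shows that $t=r+1$. In particular $M$ has more
than $r$ rows and more than $r$ columns. The zero block in
Lemma~\ref{ZeroBlock} would therefore be non-empty, which is impossible for
a $1$-generic matrix. So $M$ has rank at most one on $X$. Then $G\in\F_r$,
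contrary to Theorem~\ref{Flattenings}.
\end{proof}

\begin{example}
Take $X=\PP^d$ with $d\ge5$, and let $H=\OO(1)$ and $L=\OO(k)$. Then
$\Sigma_9$ is the closure of the set of sums of nine $k$th powers of linear
forms in $d+1$ variables. For every $k\ge3$ it has an equation of degree ten
which is not integral over the ideal generated by the equations coming from
all flattenings.
\end{example}

\subsection{The remaining cases}

We do not know whether nine is the least value of $r$ for which a smooth
counterexample exists, and Theorem~\ref{Main} says nothing about varieties
of dimension three or four. By Theorem~\ref{Rigidity}, only catalecticants
need to be considered in answering the following question.

\begin{question}
Suppose that $X$ is smooth, that $r\le8$ and that $L$ is sufficiently ample.
Does $\I_r$ have a determinantal presentation?
\end{question}

\section{Ten points in five-dimensional space}

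It remains to prove Propositions~\ref{Invariant} and~\ref{Order}.

\subsection{Gale duality}\label{Gale}

The ingredients of this construction are classical. The expansion in
brackets of the condition for ten points to lie on a quadric surface was
studied by Turnbull and Young~\cite{TY}, and an account of Gale duality is
given in~\cite{EP}.

\begin{proof}[Proof of Proposition~\ref{Invariant}]
For a $4\times10$ matrix $W=(w_{ai})$, let $Q(W)$ be the determinant of the
$10\times10$ matrix whose $i$th column is
$(w_{ai}w_{bi})_{1\le a\le b\le4}$. The squares of vectors span
$\Sym^2\C^4$, so $Q\ne0$. The polynomial $Q$ is alternating in the columns
of $W$ and has degree $2$ in each column. Moreover,
\[
 Q(gW)=\det(\Sym^2g)\,Q(W)=(\det g)^5\,Q(W)
 \qquad\text{for }g\in GL_4(\C).
\]

If $T\subseteq\{1,\dots,10\}$ has four elements, let $[T]$ be the minor of
$W$ on the columns in $T$. The first fundamental theorem of invariant theory
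states that these minors generate the ring of $SL_4$-invariant polynomials
in $W$. Hence we can write
\begin{equation}\label{Brackets}
 Q(W)=\sum\alpha_{T_1,\dots,T_5}[T_1]\cdots[T_5],
 \qquad\alpha_{T_1,\dots,T_5}\in\C.
\end{equation}
Comparing degrees in the columns, we may assume that in every term each
index $i$ belongs to exactly two of $T_1,\dots,T_5$.

Let $v$ be the $6\times10$ matrix with columns $v_1,\dots,v_{10}$. Put
\[
 \langle T\rangle=\sgn(T,T^c)\det(v_i\mid i\notin T),
\]
where $\sgn(T,T^c)$ is the sign of the permutation which lists first $T$ and
then its complement, each in increasing order. Using the coefficients
in~\eqref{Brackets}, define
\[
 F(v)=\sum\alpha_{T_1,\dots,T_5}\langle T_1\rangle\cdots\langle T_5\rangle .
\]

In each term, every $v_i$ occurs in exactly three of the five determinants.
This proves (a). Two subsets of size three of a set of size five must meet,
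so in each term any two given vectors occur together in some determinant.
This proves (b). If $v_i=(1,y_i)$ for all $i$, then each $\langle T\rangle$
is homogeneous of degree $5$ in the $y_i$. So $f$ is homogeneous of degree
$25$.

We still have to show that $F$ is non-zero and symmetric. Suppose that $v$
has rank $6$. As a function of the rows of a $4\times10$ matrix $Z$, the
determinant of $\left(\begin{smallmatrix}Z\\ v\end{smallmatrix}\right)$ is a
non-zero alternating $4$-linear form on the quotient of $\C^{10}$ by the row
space of $v$. The dual of this four-dimensional quotient is $\ker v$. So
there is a matrix $W$, whose rows form a basis of $\ker v$, such that
\begin{equation}\label{Normalization}
 \det\begin{pmatrix}Z\\ v\end{pmatrix}=\det(ZW^{\mathsf T})
 \qquad\text{for all }Z.
\end{equation}
Taking the rows of $Z$ to be standard basis vectors gives
$\langle T\rangle=[T]$ for all $T$. Thus $F(v)=Q(W)$ for every pair $(v,W)$
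satisfying~\eqref{Normalization}. Every four-dimensional subspace of
$\C^{10}$ is the kernel of some $v$, and $Q\ne0$, so $F\ne0$. By (a) it
follows that $f\ne0$, which completes the proof of (c).

Now interchange the same two columns in each of $Z$, $v$ and $W$. The left
hand side of~\eqref{Normalization} changes sign and the right hand side does
not. We restore~\eqref{Normalization} by multiplying one row of $W$ by $-1$.
The interchange multiplies $Q(W)$ by $-1$, and the change of sign in a row
multiplies it by $(-1)^5$. So $F(v)$ is unchanged. Matrices of rank $6$ are
dense, and therefore $F$ is symmetric.
\end{proof}

\begin{remark}
By polarization, $F$ corresponds to an $SL_6$-invariant of degree ten of
cubic forms in six variables. An invariant of this degree appears in
Jelisiejew's work on the Iliev--Ranestad divisor~\cite{Jelisiejew}, and we
claim no novelty for its existence. What matters here is the degree $25$ in
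Proposition~\ref{Invariant}(c).
\end{remark}

\subsection{Alternating functions}\label{Alternating}

We keep the notation of Section~\ref{Construction}. The description of a
catalecticant minor as a product of two alternating sections is well known;
see, for example,~\cite{AP}. We use a local version of it, together with the
following estimate.

\begin{lemma}\label{Thirteen}
Let $y\in\C^5$. A holomorphic function on a neighbourhood of
$(y,\dots,y)\in(\C^5)^{10}$ which is alternating in its ten arguments
vanishes to order at least $13$ at this point.
\end{lemma}

\begin{proof}
We may assume that $y=0$. If a product of monomials
$\mu_1(y_1)\cdots\mu_{10}(y_{10})$ occurs in the Taylor series of an
alternating function, then $\mu_1,\dots,\mu_{10}$ are distinct. In five
variables there is one monomial of degree $0$, and there are five of degree
$1$. So the total degree is at least $0+5\cdot1+4\cdot2=13$.
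\end{proof}

\begin{proof}[Proof of Proposition~\ref{Order}]
Suppose that $D$ comes from a matrix whose largest rank on $\widehat X$ is
$e\ge1$. Let $M$ be the square submatrix whose determinant or Pfaffian is
$D$. Then $M$ has rank at most $e$ on $\widehat X$, so $M(\varphi_0)$ has
rank at most $es$. We have to evaluate the determinant or Pfaffian of
\begin{equation}\label{Pencil}
 M(\varphi_0)+\varepsilon\sum_{j=1}^{10}M(\hat y_j).
\end{equation}

If $D$ is a minor then $M(\varphi_0)$ has corank at least
$er+1-es=9e+1$. The determinant of~\eqref{Pencil} is then divisible by
$\varepsilon^{9e+1}$. If $D$ is a Pfaffian then $e$ is even and
$M(\varphi_0)$ has corank at least $9e+2$. The Pfaffian of~\eqref{Pencil} is
then divisible by $\varepsilon^{(9e+2)/2}$. These exponents are at least
$19$ unless $D$ is a minor with $e=1$, or a Pfaffian with $e=2$.

In both remaining cases $D$ has degree $n=r+1$. By
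Lemma~\ref{Polarization}(c),
\[
 D(\varphi_0+\varepsilon\hat y_1+\dots+\varepsilon\hat y_{10})
  =\varepsilon^{10}d(y_1,\dots,y_{10})
\]
for a holomorphic function $d$ on $Y^{10}$. If $M(\hat y)=0$ for all
$y\in Y$ then~\eqref{Pencil} is singular and $d=0$. Otherwise the set
$Y^\circ=\{y\in Y\mid M(\hat y)\ne0\}$ is dense in $Y$. We show that $d$
vanishes to order at least $26$ at $(y^\circ,\dots,y^\circ)$ for every
$y^\circ\in Y^\circ$.

Suppose first that $D$ is a minor and $e=1$. Near $y^\circ$ the $n\times n$
matrix $M(\hat y)$ has rank exactly one, so
$M(\hat y)=\xi(y)\eta(y)^{\mathsf T}$ for holomorphic vectors $\xi$ and
$\eta$. Write also $M(c_i\hat p_i)=\xi_i\eta_i^{\mathsf T}$.
Then~\eqref{Pencil} is a product of two square matrices, and
\[
 d=\det\bigl(\xi_1,\dots,\xi_s,\xi(y_1),\dots,\xi(y_{10})\bigr)\,
   \det\bigl(\eta_1,\dots,\eta_s,\eta(y_1),\dots,\eta(y_{10})\bigr).
\]
Both factors are alternating in $y_1,\dots,y_{10}$.

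Suppose next that $D$ is a Pfaffian and $e=2$. Identify skew-symmetric
$2n\times2n$ matrices with elements of $\bigwedge^2\C^{2n}$. Near $y^\circ$
the matrix $M(\hat y)$ has rank exactly two, so
$M(\hat y)=\xi(y)\wedge\eta(y)$ with $\xi$ and $\eta$ holomorphic. Write
also $M(c_i\hat p_i)=\xi_i\wedge\eta_i$. Taking the $n$th exterior power
of~\eqref{Pencil} gives
\[
 d=\pm\det\bigl(\xi_1,\eta_1,\dots,\xi_s,\eta_s,
    \xi(y_1),\dots,\xi(y_{10}),\eta(y_1),\dots,\eta(y_{10})\bigr).
\]
Take the Laplace expansion along the columns $\xi(y_j)$, and then along the
columns $\eta(y_j)$. This expresses $d$ as a linear combination of products
of two alternating functions of $y_1,\dots,y_{10}$.

In both cases Lemma~\ref{Thirteen} shows that every partial derivative of
$d$ of order at most $25$ vanishes at $(y^\circ,\dots,y^\circ)$. Since
$Y^\circ$ is dense in $Y$, these derivatives also vanish at the origin, by
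continuity. Hence $d\in\m^{26}$.
\end{proof}

This completes the proofs of Theorems~\ref{Main} and~\ref{Flattenings}.

\end{document}
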